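\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\coloneqq}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The left tail of the subcritical derivative martingale\\ by a single crossing argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using the fact that Gaussian convolution creates no sign changes, we give a short elementary proof of the two-sided left tail estimate for the derivative martingale of a Gaussian branching random walk, in the whole subcritical phase.
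\end{abstract}

\section{Introduction}

Exponentiating a branching random walk produces one of Mandelbrot's multiplicative cascades \cite{Man}, the analogue on a tree of Kahane's Gaussian multiplicative chaos \cite{Kah}. The derivative of the chaos in its parameter is a signed quantity. Its negative exponential moments are needed in the construction of the quantum Mabuchi path integral by Lacoin, Rhodes and Vargas \cite{LRV}, who conjectured the exact order of its left tail. This note concerns the version of that conjecture on the binary tree.

\medskip
Let $\mathbb T=\bigcup_{n\ge0}\{0,1\}^n$, write $|u|$ for the generation of $u\in\mathbb T$, and write $v\le u$ when $v$ is an ancestor of $u$ or $v=u$. Given independent standard Gaussian variables $(G_v)_{v\in\mathbb T}$, put $X_u\de\sum_{\varnothing<v\le u}G_v$. Throughout, we fix $0<\beta<\beta_c\de\sqrt{2\log2}$. The additive martingale and the derivative martingale are
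\[
W_n\de\frac1{2^n}\sum_{|u|=n}\e^{\beta X_u-\frac{\beta^2}2n},
\qquad
Z_n\de\frac1{2^n}\sum_{|u|=n}\e^{\beta X_u-\frac{\beta^2}2n}\,(X_u-\beta n).
\]
We take two classical facts from the literature: $(W_n,Z_n)$ converges almost surely to a finite limit $(W,Z)$ \cite{Big}, and $\p(W>0)>0$ \cite{KP}. The conjecture states that $-\log\p(Z<-x)$ is of order $x^\gamma$ as $x\to\infty$, where
\[
\gamma\de\Big(\frac{\beta_c}{\beta}\Big)^2 .
\]

Bonnefont and Vargas \cite{BV} proved the lower bound on the probability for all $\beta<\beta_c$, and the upper bound for $\beta<\beta_c/2$. Their upper bound embeds the walk in continuous time and relies on excursion and quadratic variation estimates from \cite{LRV}. Chen, Huang and Ma \cite{CHM} then reached all $\beta<\beta_c$. They first derive superpolynomial decay of the tail from two large deviation estimates for level sets of the walk, and then improve it by an induction on moments. For the chaos itself, which we do not treat, see the related estimates in \cite{Hua}.

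\subsection{Results}

We give new or shortened proofs of the following two theorems, the first due to \cite{BV} and the second to \cite{BV} for $\beta<\beta_c/2$ and to \cite{CHM} in general.

\begin{thm}\label{lower}
For every $\beta\in(0,\beta_c)$, there are $c,C>0$ such that
\[
\p(Z<-x)\ge C\e^{-cx^\gamma},\qquad x\ge0.
\]
\end{thm}

\begin{thm}\label{upper}
For every $\beta\in(0,\beta_c)$, there is $c'>0$ such that
\[
\p(Z<-x)\le 2\e^{-c'x^\gamma},\qquad x\ge0.
\]
The same bound holds for $\e^{\beta a}(Z+aW)$ in place of $Z$, uniformly in $a\in\R$.
\end{thm}

Our contribution is the proof of Theorem \ref{upper}. It is an induction on the Laplace transform of $Z_n$, viewed as a function of the starting point of the walk. This function crosses the level $1$ at most once, so an inequality at a single starting point controls all higher ones. The proof needs no a priori tail or moment estimate, no stochastic calculus and no study of level sets.

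\begin{rem}
Varying the starting point, and applying a Chernoff bound at the generation $n$ for which $2^n\approx x^\gamma$, are ideas from \cite{BV}. Taking the supremum over starting points in the branching recursion, and the uniform statement in Theorem \ref{upper}, appear in \cite{CHM}. Our proof of Theorem \ref{lower} is a minor variant of \cite[Section 2]{CHM}, included for completeness.
\end{rem}

\begin{rem}
The tools are classical. Lemma \ref{gauss} is the simplest case of the variation diminishing property, see \cite{KR}. Sign change arguments have long been used for the F-KPP equation \cite{KPP,McK} and for the extremes of branching random walks \cite{Bac}. Bounds on Laplace transforms are propagated through distributional recursions in \cite{Ros} and, with an error term of fractional order as here, in \cite{MM}.
\end{rem}

\section{Lower bound on the left tail: proof of Theorem \ref{lower}}

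\subsection{Notation and heuristics}

Set
\[
S_u\de X_u-\beta|u|,\qquad f(a)\de a\e^{\beta a},\qquad \rho\de\tfrac12\e^{\beta^2/2},
\]
so that $\rho<1$ and $2\rho=2^{1/\gamma}$. The derivative martingale of the walk started at $a\in\R$ is
\[
Z_n^{[a]}\de\rho^n\sum_{|u|=n}f(a+S_u)=\e^{\beta a}(Z_n+aW_n),
\]
and it converges to $Z^{[a]}\de\e^{\beta a}(Z+aW)$. A superscript $u$ will indicate the copy of a variable built from the increments strictly below $u$. Grouping particles by their ancestor in generation $n$ gives
\begin{equation}\label{branch}
Z_{n+m}^{[a]}=\rho^n\sum_{|u|=n}Z_m^{u,[a+S_u]},
\end{equation}
and the same identity for the limits as $m\to\infty$. The subtrees rooted in generation $n$ are independent of each other and of $(G_v)_{|v|\le n}$.

The scenario of \cite{BV}, credited there to B.~Mallein, keeps all the $S_u$, $|u|=n$, in a fixed negative window. This costs $\e^{-O(2^n)}$ and makes $-Z$ of order $(2\rho)^n=2^{n/\gamma}$, which explains the exponent.

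\subsection{The estimate}

Since $Z$ is finite and $\p(W>0)>0$, there is $L>0$ with $q\de\p(Z-LW\le-1)>0$. On this event, because $W\ge0$,
\begin{equation}\label{window}
Z^{[a]}\le-\delta\quad\text{for all }a\in[-L-4,-L],\qquad\text{where }\delta\de\e^{-\beta(L+4)}.
\end{equation}
For $n\ge1$, let $A_n$ be the event that
\[
\big|G_v-\beta+(L+2)\mathbf 1_{\{|v|=1\}}\big|\le2^{|v|-n}\qquad\text{whenever }1\le|v|\le n.
\]
On $A_n$ we have $S_u\in[-L-4,-L]$ for all $|u|=n$. The intervals prescribed for the $G_v$ all lie in $[\beta-L-3,\beta+1]$, where the Gaussian density is at least some $b\in(0,1)$. Using $\sum_{j\ge0}2^{-j}=\sum_{j\ge0}j2^{-j}=2$, we get
\[
\p(A_n)\ge\prod_{j=0}^{n-1}\big(b\,2^{-j}\big)^{2^{n-j}}\ge(b^2/4)^{2^n}.
\]
Independently of $A_n$, the $2^n$ events $\{Z^u-LW^u\le-1\}$, $|u|=n$, all occur with probability $q^{2^n}$. Hence, by \eqref{branch} and \eqref{window},
\[
\p\big(Z\le-\delta\,2^{n/\gamma}\big)\ge(qb^2/4)^{2^n}.
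\]
Given $x\ge0$, the least $n\ge1$ with $\delta2^{n/\gamma}>x$ satisfies $2^n\le2+2(x/\delta)^\gamma$. Theorem \ref{lower} follows.\qed

\section{Upper bound on the left tail: proof of Theorem \ref{upper}}

\subsection{Reduction to one exponential moment}

For $\lambda>0$, let
\[
F_n^\lambda(a)\de\E\big[\e^{-\lambda Z_n^{[a]}}\big],\qquad P\varphi(a)\de\E\big[\varphi(a+G-\beta)\big],
\]
where $G$ is a standard Gaussian variable. Each $F_n^\lambda$ is a bounded function, since $f$ is bounded below. Splitting at the first generation in \eqref{branch} gives
\begin{equation}\label{rec}
F_0^\lambda=\e^{-\lambda f},\qquad F_{n+1}^\lambda=\big(PF_n^{\rho\lambda}\big)^2 .
\end{equation}
The following bound is proved in the next subsection.

\begin{prop}\label{key}
There is $\lambda_0>0$ such that $F_n^{\lambda_0}(a)\le2$ for all $n\ge0$ and $a\in\R$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{upper}]
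Applying \eqref{rec} $k$ times gives $F_{n+k}^{\lambda_0\rho^{-k}}\le2^{2^k}$. Letting $n\to\infty$, Fatou's lemma yields
\[
\E\big[\exp\big(-\lambda_0\rho^{-k}Z^{[a]}\big)\big]\le2^{2^k},\qquad k\ge0,\ a\in\R .
\]
Put $x_0\de2/\lambda_0$ and $x_k\de x_0(2\rho)^k=x_02^{k/\gamma}$. For $x_k\le x<x_{k+1}$, Markov's inequality gives
\[
\p\big(Z^{[a]}<-x\big)\le2^{2^k}\e^{-2\cdot2^k}\le\e^{-2^k}\le\e^{-\frac12(x/x_0)^\gamma}.
\]
For $0\le x<x_0$ we have $2\e^{-\frac12(x/x_0)^\gamma}\ge1$. So the theorem holds with $c'=\frac12x_0^{-\gamma}$.
\end{proof}

\subsection{A single crossing argument}

Call $\varphi:\R\to\R$ \emph{single crossing} if $\varphi(a)<0$ implies $\varphi(a')\le0$ for all $a'>a$. The operator $P$ preserves this property, by Lemma \ref{gauss}.

\begin{lem}\label{cross}
For all $n\ge0$ and $\lambda>0$, the function $F_n^\lambda-1$ is single crossing.
\end{lem}

\begin{proof}
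The function $F_0^\lambda-1$ has the sign of $-a$. By \eqref{rec}, $F_{n+1}^\lambda-1$ has the sign of $P(F_n^{\rho\lambda}-1)$. Conclude by induction and Lemma \ref{gauss}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We compare $F_n^\lambda-1$ with its first order term $-\lambda f$, allowing an error of order $\lambda^p$ for some $p>1$.

\medskip\noindent
\emph{The comparison function.} A Gaussian integral gives
\[
2\rho\,\E\big[\e^{(\beta+s)(a+G-\beta)}\big]=\e^{s^2/2}\,\e^{(\beta+s)a},\qquad s\in\R.
\]
Differentiating at $s=0$ shows that $2\rho Pf=f$. Since $\rho<1$, we can fix $\ep\in(0,1)$ with $\theta\de\rho^\ep\e^{2\beta^2\ep^2}<1$. Put $p\de1+\ep$, $\eta\de1-\theta$ and
\[
g(a)\de K\big(\e^{\beta a}+\e^{(1+2\ep)\beta a}\big)=2K\e^{p\beta a}\cosh(\ep\beta a),
\]
with $K$ so large that $|a|^p\le2\eta K\cosh(\ep\beta a)$ on $\R$. Using the integral above with $s=0$ and $s=2\ep\beta$, we have
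\begin{equation}\label{fg}
2\rho Pf=f,\qquad 2\rho^pPg\le\theta g,\qquad |f|^p\le\eta g.
\end{equation}
Let $h_\lambda\de-\lambda f+\lambda^pg$. As $f(1)>0$, $p>1$, and $f,g$ are bounded on $(-\infty,1]$, there is $\lambda_0>0$ such that, for all $\lambda\in(0,\lambda_0]$, we have $h_\lambda(1)<0$ and $h_\lambda\le\eta$ on $(-\infty,1]$. For these $\lambda$,
\begin{equation}\label{trap}
\text{if $\varphi$ is single crossing and $\varphi\le h_\lambda$, then $\varphi\le\eta$ on all of $\R$.}
\end{equation}
Indeed, $\varphi\le\eta$ on $(-\infty,1]$, and $\varphi(1)<0$ forces $\varphi\le0$ on $(1,\infty)$.

\medskip\noindent
\emph{The induction.} We show that for every $n\ge0$,
\begin{equation}\label{ind}
-\lambda f\le F_n^\lambda-1\le h_\lambda\qquad\text{for all }\lambda\in(0,\lambda_0].
\end{equation}
By Lemma \ref{cross} and \eqref{trap}, this gives $F_n^{\lambda_0}\le1+\eta\le2$, as required.

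For $y\le1$ we have $0\le\e^y-1-y\le\min(y^2,|y|)\le|y|^p$. We may take $y=-\lambda f$, since $-\lambda f$ is single crossing and hence at most $\eta$ by \eqref{trap}. Together with $|f|^p\le g$, this proves \eqref{ind} for $n=0$.

Assume \eqref{ind} for $n$, fix $\lambda\in(0,\lambda_0]$, and put $V\de P(F_n^{\rho\lambda}-1)\ge-1$. By \eqref{rec},
\[
F_{n+1}^\lambda-1=2V+V^2 .
\]
Apply $2P$ to \eqref{ind} with parameter $\rho\lambda$. By \eqref{fg},
\begin{equation}\label{lin}
-\lambda f\le2V\le-\lambda f+\theta\lambda^pg .
\end{equation}
Since $\theta+\eta=1$, it only remains to prove that $V^2\le\eta\lambda^pg$. By Lemmas \ref{cross} and \ref{gauss}, $2V$ is single crossing, so \eqref{trap} and \eqref{lin} give $2V\le\eta$. Thus $-1\le V\le\eta<1$ everywhere. At each point of $\R$, one of two cases occurs.
\begin{itemize}
\item If $|V|\le\lambda|f|$, then $V^2\le|V|^p\le\lambda^p|f|^p\le\eta\lambda^pg$.
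\item If $|V|>\lambda|f|$, the first inequality in \eqref{lin} forces $V>\lambda|f|$. The second then gives $0<V\le2V+\lambda f\le\lambda^pg$, and so $V^2\le\eta V\le\eta\lambda^pg$.
\end{itemize}
This proves \eqref{ind} for $n+1$.
\end{proof}

\appendix
\section{Appendix}

We include the proof of the classical property of the Gaussian kernel used above.

\begin{lem}\label{gauss}
If $\varphi$ is bounded, measurable and single crossing, then so is $P\varphi$.
\end{lem}

\begin{proof}
This is clear if $\varphi\ge0$ everywhere or $\varphi\le0$ everywhere. Otherwise $r\de\inf\{\varphi<0\}$ is finite, and $z\,\varphi(r+z)\le0$ for all $z\in\R$. With $t\de a-\beta-r$,
\[
P\varphi(a)=\frac{\e^{-t^2/2}}{\sqrt{2\pi}}\int_\R\varphi(r+z)\,\e^{tz}\,\e^{-z^2/2}\,\mathrm dz .
\]
For each $z$, the integrand is nonincreasing in $t$. So $P\varphi$ is the product of a positive function and a nonincreasing function of $a$, and is therefore single crossing.
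\end{proof}

\begin{thebibliography}{99}

\bibitem{Bac} M.~Bachmann. Limit theorems for the minimal position in a branching random walk with independent logconcave displacements. \emph{Adv. Appl. Probab.} 32:159--176, 2000.

\bibitem{Big} J.~D. Biggins. Uniform convergence of martingales in the branching random walk. \emph{Ann. Probab.} 20:137--151, 1992.

\bibitem{BV} B.~Bonnefont and V.~Vargas. The left tail of the subcritical derivative martingale in a branching random walk. arXiv:2312.13811, 2023.

\bibitem{CHM} X.~Chen, Y.~Huang and H.~Ma. Left tail of the derivative martingale in a Gaussian BRW in the entire subcritical regime. arXiv:2508.11983, 2025.

\bibitem{Hua} Yulai Huang. H\"older type estimates for Gaussian multiplicative chaos. arXiv:2511.23033, 2025.

\bibitem{Kah} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9:105--150, 1985.

\bibitem{KP} J.-P. Kahane and J.~Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.} 22:131--145, 1976.

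\bibitem{KR} S.~Karlin and H.~Rubin. The theory of decision procedures for distributions with monotone likelihood ratio. \emph{Ann. Math. Statist.} 27:272--299, 1956.

\bibitem{KPP} A.~Kolmogorov, I.~Petrovskii and N.~Piskunov. \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique. \emph{Bull. Univ. \'Etat Moscou, S\'er. Int. A} 1:1--25, 1937.

\bibitem{LRV} H.~Lacoin, R.~Rhodes and V.~Vargas. Path integral for quantum Mabuchi K-energy. \emph{Duke Math. J.} 171:483--545, 2022.

\bibitem{MM} H.~Ma and P.~Maillard. Exponential moments of truncated branching random walk martingales. arXiv:2504.20963, 2025.

\bibitem{Man} B.~Mandelbrot. Intermittent turbulence in self-similar cascades: divergence of high moments and dimension of the carrier. \emph{J. Fluid Mech.} 62:331--358, 1974.

\bibitem{McK} H.~P. McKean. Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov. \emph{Comm. Pure Appl. Math.} 28:323--331, 1975.

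\bibitem{Ros} U.~R\"osler. A fixed point theorem for distributions. \emph{Stochastic Process. Appl.} 42:195--214, 1992.

\end{thebibliography}

\end{document}
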